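\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\A}{{\cal A}}
\newcommand{\N}{{\cal N}}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{\bf Does the equivalence theorem need any cuts?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\normalsize\noindent
The equivalence of longitudinal gauge bosons and Goldstone modes can fail in
the forward direction, and its usual error estimates exclude singular momenta.
We prove that for wave packets no such restriction is needed, in any tree
amplitude of a bosonic gauge theory whose particles are all massive. For $n$
legs the error is at most $n!\,C^n(E/v)^{n-2}(M_W/E)^{2-\eta}$, for any
$\eta>0$, uniformly in the Higgs mass from $M_W$ to infinity. The bound can be
summed over $n$, and its exponent cannot be raised above 2. For $v\to0$ at
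fixed couplings, the error is at most $M_W/E$ times a power of $\log(E/M_W)$.
\end{abstract}

\section{Introduction}
At energies far above its mass, a longitudinally polarized gauge boson
scatters like the Goldstone mode which it has absorbed. This is the
{\em equivalence theorem} \cite{CLT,LQT,CG,GKN}. If we write
\begin{equation}
\A(W_\parallel,\cdots)=\A(w,\cdots)+\A',
\label{def}
\end{equation}
the problem is to say when $\A'$ is small. Building on Ref.~\cite{BS}, Pal
\cite{Pal} argued that there are two answers, because $M_W\propto gv$ vanishes
with either the gauge coupling or the vacuum expectation value:
\begin{equation}
\lim_{g\to0}\A'=0,\qquad \lim_{v\to0}\A'=0.
\label{two}
\end{equation}
His evidence came from $2\to2$ tree amplitudes. He had to exclude forward and
backward scattering, where he gave a counterexample, and to discuss a very
heavy Higgs boson process by process.

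Much else is known. Loop corrections modify the Goldstone amplitude by a known
factor \cite{BS,YY}. The size of $\A'$ has been estimated by power counting
\cite{HKY}, also for a heavy Higgs boson \cite{GK}. Cuomo, Vecchi and Wulzer
\cite{CVW} rewrote the Feynman rules exactly, so that powers of $M_W/E$ can be
read off each diagram, and used them to factorize collinear splittings. The
massless limit has also been studied on shell \cite{NWY,KLM}. To our knowledge,
all these estimates concern a fixed number of legs, with momenta in a
prescribed region. An amplitude between wave packets, however, is an integral
over all regions at once. The exceptional ones cannot be dropped merely because
they are small. A propagator can be of order $1/M_W^2$ there, many can be large
together, and internal lines can go on shell. We will show that both limits in
Eq.~(\ref{two}) survive this integration, for any number of legs.

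Consider real scalars $\phi$ and a compact gauge group, with
\begin{equation}
{\cal L}=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}
+\tfrac12(\partial_\mu\phi+gA^a_\mu T_a\phi)^2-\lambda v^4V(\phi/v)
-\tfrac12\F^a\F^a .
\label{L}
\end{equation}
The real antisymmetric generators $T_a$ include the ratios of the gauge
couplings. The potential $V$ is an invariant polynomial of degree at most four,
stationary at a unit vector $e_0$. We assume that every particle is massive.
Thus $T_ae_0=\mu_ae_a$ with $\mu_a>0$ and orthonormal $e_a$, and the Hessian of
$V$ has eigenvalues $\nu_i^2>0$ along the remaining orthonormal directions
$e_i$. We put
\[
\phi=ve_0+w^ae_a+\sigma^ie_i,\qquad M=gv,\qquad M_S=\sqrt\lambda\,v .
\]
The gauge boson masses are $M_a=\mu_aM$ and the Higgs masses are $\nu_iM_S$.
We use the 't~Hooft--Feynman gauge, $\F^a=\partial\cdot A^a-M_aw^a$, in which
$w^a$ has mass $M_a$. The bosonic electroweak model is included if
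$\theta_W=0$, or if an extra charged singlet gives the photon a mass
proportional to $M_W$. Some such assumption is needed, since the forward pole
of a massless exchange is not integrable.

A {\em packet} is a free wave
\begin{equation}
a(x)=E^{-2}\int d^3p\;P({\bf p}/E)\,e^{\mp ip\cdot x},\qquad
p^0=\omega=\sqrt{{\bf p}^2+m^2},
\end{equation}
incoming or outgoing according to the sign. The profile $P$ is smooth, with
fixed bounds on its derivatives, and is supported in a fixed compact set not
containing the origin. The mass $m$ of an external particle is at most a fixed
multiple of $E$. Different profiles may overlap in any way. For a transverse
boson, $P$ is a spatial vector orthogonal to $\bf p$. For a longitudinal one, a
scalar profile $P$ is multiplied by
\begin{equation}
\varepsilon_\parallel=\frac{p}{M_a}+\varepsilon_{\rm res},\qquad
\varepsilon_{\rm res}=-\frac{M_a}{\omega+|{\bf p}|}\,(1,-\hat{\bf p}),
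\label{res}
\end{equation}
and the corresponding Goldstone packet has profile $\pm iP$. Let $\A_n$ be the
connected tree amplitude of $n\ge3$ physical particles, integrated against their
packets. Let $\A_n'$ be defined by Eq.~(\ref{def}), with all longitudinal legs
replaced. Constants may depend on $T_a$, $V$ and the bounds on the packets.

\begin{thm}
Fix $0<\eta<1/2$ and $\kappa>0$. There is a constant $C$ such that for all $n$,
and all positive $g,v,\lambda$ with $M\le E$ and $\lambda\ge\kappa g^2$,
\begin{equation}
|\A_n|\le n!\,C^n\Big(\frac Ev\Big)^{n-2},\qquad
|\A'_n|\le n!\,C^n\Big(\frac Ev\Big)^{n-2}\Big(\frac ME\Big)^{2-\eta}.
\label{t1}
\end{equation}
\end{thm}

\begin{thm}
Fix $n$ and $g,\lambda>0$. There are constants $C,K$ such that for $M\le E$,
\begin{equation}
|\A'_n|\le C\,\frac ME\,\log^K\frac{2E}M .
\label{t2}
\end{equation}
\end{thm}

Theorem 1 has no upper limit on $\lambda$. It can also be summed over $n$. If
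every leg is the same finite superposition of packets, the generating function
$\sum z^n\A_n/n!$ converges for $|z|$ below a fixed multiple of $v/E$. There it
differs from its Goldstone counterpart by $O((M/E)^{2-\eta})$ at fixed $E/v$.

The proofs treat the sum of tree diagrams as a solution of the classical field
equations \cite{AFS}. The tools are known: Lorentz vector fields and
hyperboloids \cite{Kl85}, the null condition \cite{Null}, weighted energy
estimates \cite{Al,LR}, and paraproducts \cite{Bony}. The closest mathematical
results concern the Cauchy problem. The stability of the $U(1)$ Higgs vacuum
was proved in Ref.~\cite{DLW} for fixed boson masses, and Dong \cite{Dong}
obtained bounds for model Klein--Gordon systems which are uniform as a mass
tends to zero. We need Feynman boundary conditions and uniformity for large
masses as well, so we derive the estimates in full.

\section{Examples of what the theorems say}

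\subsection{$H\to W_\parallel W_\parallel$.}
In the $SU(2)$ model with one doublet, this amplitude is
$(2M_W^2/v)\,\varepsilon_1\cdot\varepsilon_2$. The Goldstone amplitude, with its
phases, is $M_H^2/v$. By Eq.~(\ref{res}), $\A'/M_W^2$ has a limit as $g\to0$
which is continuous in the momenta and equals $-2/v$ in the Higgs rest frame.
Take non-negative profiles concentrated around the decay of a slow Higgs boson.
Then $\A_3'$ is asymptotic to a nonzero multiple of $M_W^2$. The exponent in
Theorem 1 therefore cannot exceed 2.

\subsection{$\gamma\gamma\to W_\parallel^+W_\parallel^-$.}
For photons of equal helicity, the amplitudes given in Ref.~\cite{Pal} differ
by $\A'=e^2(1-\beta^2)/(1-\beta^2\cos^2\theta)$, where $\beta$ is the velocity
of the $W$. This equals $e^2$ at $\theta=0$, however small $M_W/E$ may be. But
\[
\int_{-1}^1 d\cos\theta\;\A'=e^2\,\frac{1-\beta^2}\beta\,\log\frac{1+\beta}{1-\beta}
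\]
does tend to zero. The theorems say that no tree amplitude in our class has a
peak strong enough to survive integration.

\subsection{$W_\parallel^+W_\parallel^-\to Z_\parallel Z_\parallel$.}
For four legs, Theorem 1 gives $|\A_4'|\le {\rm const}\cdot g^2(E/M)^\eta$, even
if the Higgs pole lies inside the packets. At fixed angle, $\A'$ is known to be
proportional to $g^2M_H^2/(s-M_H^2)$ at high energy (see Ref.~\cite{Pal}). It
stays of order $g^2$ when $M_H\to\infty$, which is why Theorem 2 keeps
$\lambda$ fixed.

\section{Estimates which do not depend on the masses}\label{s:est}
From now on $E=1$. We write $r=|{\bf x}|$, $q=r-|t|$, $\tau=1+|t|+r$ and
$\la q\ra=(1+q^2)^{1/2}$. The norm $\|\cdot\|$ is that of $L^2({\mathbb R}^3)$
at fixed time, and $\|f\|_{1,2}=\int dt\,\|f(t)\|$. The sign $\lesssim$ hides a
constant independent of all masses.

Let $Z$ stand for a translation $\partial_\mu$, a rotation $\Omega$, or a boost
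$L_i=t\partial_i+x_i\partial_t$, and $Z^I$ for a product of $|I|$ of them. For a
complex field $u$ of mass $m>0$, define
\[
Du=(\partial_tu,\nabla u,mu),\qquad
Gu=(\nabla u+{\rm sgn}(t)\,\hat{\bf x}\,\partial_tu,\;mu),
\]
and $\E(u)=\|Du(0)\|+\|(\Box+m^2)u\|_{1,2}$. The Feynman inverse of $\Box+m^2$ is
\begin{equation}
(\Delta f)(t)=\int dt'\,\frac{i}{2\omega}\,e^{-i\omega|t-t'|}f(t'),\qquad
\omega=\sqrt{m^2-\nabla^2}.
\label{prop}
\end{equation}
Both $\Box+m^2$ and $\Delta$ commute with every $Z$.

Put $\delta=(1-\eta)/2$, so that $1/4<\delta<1/2$. Choose $\gamma>0$ with
\begin{equation}
\delta+\gamma<\tfrac12,\qquad \tfrac12+\gamma\le2\delta .
\label{gam}
\end{equation}
For an integer $N\ge6$, we measure sources and fields by
\[
\|f\|_Y=\sum_{|I|\le N}\|\tau^\delta Z^If\|_{1,2},\qquad
\|u\|_X=\sum_{|I|\le N}\|\tau^\delta DZ^Iu(0)\|+\|(\Box+m^2)u\|_Y .
\]
In $X$, each $Z^Iu$ is required to be continuous in time in the energy norm.
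Both spaces are complete. Smooth functions of compact support are dense in $Y$,
by cutting off and mollifying. A packet has $\|a\|_X\lesssim1$, since $Z^Ia$ is
again a packet.

\subsection{The linear equation.}
Let $\vartheta(q)=\la q\ra^\delta$ for $q\ge0$ and $\vartheta(q)=1$ for $q<0$.

\begin{lem}
We have $\|\Delta f\|_X\lesssim\|f\|_Y$ and $\E(\Delta f)\lesssim\|f\|_{1,2}$.
Inside the light cone, with $s=\sqrt{t^2-r^2}$,
\begin{equation}
|Gu|+\frac s{|t|}|Du|\lesssim|t|^{-3/2}\sum_{|J|\le2}\E(L^Ju).
\label{hyp}
\end{equation}
Suppose $\|u\|_X\le1$ and let $y=Z^Iu$. For $|I|\le N$,
\begin{equation}
\sup_t\|\vartheta Dy\|+\big\|\vartheta\la q\ra^{-1/2-\gamma}Gy\big\|_{L^2({\mathbb R}^4)}\lesssim1 .
\label{en}
\end{equation}
For $|I|\le N-3$, there is a function $\Lambda(t)$ with
$\int\Lambda^2dt\lesssim1$ such that
\begin{align}
|Dy|&\lesssim|t|^{-1}\la q\ra^{-1/2}, & |Gy|&\lesssim|t|^{-3/2} && (q<-1),\label{in}\\
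|Dy|&\lesssim\frac1{\tau\vartheta}, &
|Gy|&\le\frac{\la q\ra^{1/2+\gamma}}{\tau\vartheta}\Lambda(t) && (q\ge-1).\label{out}
\end{align}
Finally, for $|t|\ge2$,
\begin{equation}
|u|\lesssim|t|^{-1/2-\delta}+|t|^{-1}|q|^{1/2}.
\label{und}
\end{equation}
\end{lem}

\paragraph{Proof.}
Choose an increasing function $\Theta(q)$, comparable to $\vartheta^2$, with
$\Theta'\gtrsim\vartheta^2\la q\ra^{-1-2\gamma}$. For $(\Box+m^2)y=f$ and
$\Theta=\Theta(r-t)$, integration by parts gives
\begin{equation}
\frac d{dt}\int\Theta|Dy|^2
+\int\Theta'\big(|\nabla y+\hat{\bf x}\partial_ty|^2+m^2|y|^2\big)
=2\,{\rm Re}\int\Theta\,\overline{\partial_ty}\,f .
\label{id}
\end{equation}
Integrating from $t=0$ proves Eq.~(\ref{en}) for $t\ge0$. Time reflection gives
the other half.

For $t\le0$, $\Theta(r-t)$ is comparable to $\tau^{2\delta}$. Integrating
Eq.~(\ref{id}) from $-\infty$ therefore bounds the retarded solution:
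$\|\tau^\delta D\Delta_Rf(0)\|\lesssim\|\tau^\delta f\|_{1,2}$. The advanced
solution $\Delta_Af$ obeys the same bound. Now Eq.~(\ref{prop}) says that
\begin{equation}
\Delta=\tfrac12(\Delta_R+\Delta_A)+\tfrac i2\,\omega^{-1}\partial_t(\Delta_R-\Delta_A).
\label{split}
\end{equation}
On a free solution $y$, the operator $\omega^{-1}\partial_t$ acts on $Dy(0)$
through the Fourier multipliers $p_j/\omega$ and $m/\omega$. These are bounded
by 1, and their gradients by a constant times $1/|{\bf p}|$. By Hardy's
inequality in momentum space they are bounded in the norm $\|\la r\ra\,\cdot\|$,
uniformly in $m$. By interpolation they are bounded in
$\|\la r\ra^\delta\,\cdot\|$. Applying this to $Z^If$ proves the bound on
$\|\Delta f\|_X$. The bound on $\E(\Delta f)$ is immediate from
Eq.~(\ref{prop}).

For Eq.~(\ref{hyp}), take $t>0$ and let $\Sigma_s$ be the hyperboloid of
constant $s$. The energy flux through it obeys
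\[
\int_{\Sigma_s}d^3x\,\Big(\sum_i|t^{-1}L_iu|^2+|(s/t)\partial_tu|^2+m^2|u|^2\Big)
\lesssim\E(u)^2 .
\]
Along $\Sigma_s$, $L_i$ acts as $t\,\partial/\partial x_i$. The Sobolev
inequality on a ball of radius $t/2$ thus gives
$t^{3/2}|F|\lesssim\sum_{|J|\le2}\|L^JF\|_{L^2(\Sigma_s,d^3x)}$ for any $F$. We
apply it to the three quantities in the flux. This is allowed because
\[
L_j\frac{L_iu}t=\frac{L_jL_iu}t-\frac{x_j}t\frac{L_iu}t,\qquad
L_j\Big(\frac st\partial_tu\Big)=\frac st\Big(\partial_tL_ju-\frac{L_ju}t\Big),
\]
and because $x_j/t$, $s/t$ and their boost derivatives are bounded. Since
$\nabla u+\hat{\bf x}\partial_tu=t^{-1}{\bf L}u+(1-r/t)\hat{\bf x}\partial_tu$
and $1-r/t\le s/t$, Eq.~(\ref{hyp}) follows. It implies Eq.~(\ref{in}), as
$s^2\ge|q||t|$.

Next we use the elementary inequalities
\begin{equation}
r^2\|F(r\,\cdot)\|^2_{L^2(S^2)}\le2\|F\|\,\|\partial_rF\|,\qquad
\sup_{S^2}|F|\lesssim\sum_{|J|\le2}\|\Omega^JF\|_{L^2(S^2)} .
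\label{tr}
\end{equation}
Apply them to $\vartheta Dy$ and $\vartheta\la q\ra^{-1/2-\gamma}Gy$. The
components of $Dy$ and $Gy$ transform covariantly under $\Omega$, and
$\partial_rGy=\hat x^jG\partial_jy$. Equation (\ref{en}) then gives
Eq.~(\ref{out}) for $r\ge1$. The rest of the region $q\ge-1$ is bounded, and is
covered by the ordinary Sobolev inequality.

Lastly, for $r\ge|t|$, integrate $\partial_r\Omega^Ju$ inwards from infinity.
The Schwarz inequality and Eq.~(\ref{en}) give
\[
|u|^2\lesssim\int_{|t|}^\infty\frac{dr}{r^2\la q\ra^{2\delta}}\lesssim|t|^{-1-2\delta}.
\]
For $r<|t|$, continue the integration with Eqs.~(\ref{in}) and (\ref{out}).
This proves Eq.~(\ref{und}). \hfill$\Box$

\subsection{Products of fields.}
Call $B(u,u')$ a {\em good product} if it is $\partial^\mu u\,\partial_\mu u'$,
or $mu$ times a component of $Du'$, where $m$ is the mass of $u$. The two fields
may have different masses.

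\begin{lem}
For a good product, $\|B(u,u')\|_Y\lesssim\|u\|_X\|u'\|_X$. Also,
$\|uf\|_Y\lesssim\|u\|_X\|f\|_Y$.
\end{lem}

\paragraph{Proof.}
Take $\|u\|_X=\|u'\|_X=1$. The derivative $Z^IB$ is a sum of good products of
$y=Z^Ju$ and $y'=Z^{J'}u'$, with $|J|+|J'|\le N$. Each obeys
\[
|B(y,y')|\lesssim|Gy||Dy'|+|Dy||Gy'| .
\]
For the first type of product, this follows by expressing $\nabla$ through $G$,
since the terms with two time derivatives cancel. The bound is symmetric, so we
may assume $|J'|\le N-3$. Put $Q=\vartheta\la q\ra^{-1/2-\gamma}|Gy|$. By
Eqs.~(\ref{in}), (\ref{out}) and (\ref{gam}),
\[
\tau^\delta|B(y,y')|\lesssim
\begin{cases}
\la t\ra^{\delta+\gamma-1}Q+\la t\ra^{\delta-3/2}|Dy| & (q<-1),\\[2pt]
\la t\ra^{\delta-1}\big(Q+\Lambda(t)\,\vartheta|Dy|\big) & (q\ge-1).
\end{cases}
\]
The function $\la t\ra^{\delta-3/2}$ is integrable, and the other two powers of
$\la t\ra$ are square integrable. Equation (\ref{en}) now gives the first claim.

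For the second, the Sobolev inequalities and Eq.~(\ref{en}) bound $Z^Ju$ in
$L^\infty$ for $|J|<N$, and in $L^6$ for $|J|=N$. In the last case no derivative
falls on $f$, and we use $\|\tau^\delta f\|_{L^3}\lesssim\|\tau^\delta f\|_{H^1}$.
\hfill$\Box$

\subsection{The sum of tree diagrams.}
Now let $u$ have several components, each with its own mass.

\begin{lem}
Let $\N(u)$ be a finite sum of good products of components of $u$, multiplied by
coefficients $c(u)$ which are analytic and bounded on a polydisc around $0$.
There is an $\epsilon>0$ such that for every free solution $a$ with
$\|a\|_X\le\epsilon$, the equation
\begin{equation}
\Phi=a+\Delta\,\N(\Phi)
\label{fix}
\end{equation}
has a unique solution with $\|\Phi\|_X\le2\epsilon$. It is analytic in $a$, and
$\|\N(\Phi)\|_Y\lesssim\|a\|_X^2$. The constants depend on the polydisc and on
the bounds for the coefficients, but not on the masses.
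\end{lem}

\paragraph{Proof.}
Expand the coefficients in power series. By Lemma 2, $\N$ is analytic from a
fixed ball of $X$ into $Y$, with $\|\N(u)\|_Y\lesssim\|u\|_X^2$. By Lemma 1, the
right side of Eq.~(\ref{fix}) is a contraction for small $\epsilon$. Its iterates
are analytic in $a$ and converge uniformly. \hfill$\Box$

\medskip
For $u=(A,w,\sigma)$, the field equations of Eq.~(\ref{L}) read
$(\Box+m^2)u=\N(u)$. Here $\N$ is a sum of terms
\begin{equation}
u\,Du'\qquad\mbox{and}\qquad u\,u'u'',
\label{terms}
\end{equation}
with coefficients independent of $v$, where $Du'$ stands for any one component.
Multiplying and dividing by masses brings these terms to the form of Lemma 3,
although with coefficients which diverge as $M\to0$.

Iteration of Eq.~(\ref{fix}) produces the tree diagrams. The amplitude of the
packets $a_1,\dots,a_n$ is
\begin{equation}
\A(a_1,\dots,a_n)=\frac{\partial^{n-1}}{\partial z_2\cdots\partial z_n}
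\int d^4x\,\Big\la a_1,\N\Big(\Phi\big(\textstyle\sum_{j\ge2}z_ja_j\big)\Big)\Big\ra\bigg|_{z=0},
\label{amp}
\end{equation}
where $\la u,u'\ra=-A\cdot A'+ww'+\sigma\sigma'$. The integral converges
absolutely, since $\|a_1(t)\|\lesssim1$. The result is symmetric in the legs.
Indeed $\int f\Delta f'=\int f'\Delta f$ for $f,f'\in Y$, so the root of a
diagram can be moved across any internal line.

\section{Two identities}
Both identities below are familiar for generic momenta. We prove them for
packets, so that no contribution from singular momenta is overlooked. In this
section the masses are fixed, and constants may depend on them. We take $N=7$.

\subsection{The Ward identity.}
Suppose that the free solution $a$ satisfies $\F(a)=0$, and let $\F=\F(\Phi)$.
All terms of Eq.~(\ref{L}) except the last are invariant under
\[
A^a\to A^a+\partial\chi^a+gf_{abc}A^b\chi^c,\qquad \phi\to\phi-g\chi^aT_a\phi .
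\]
On a solution the last term must therefore be stationary under this variation,
which gives
\begin{equation}
(\Box+M_c^2)\F^c=gf_{abc}A^b\cdot\partial\F^a-gM_a\,e_a\cdot T_c(\phi-ve_0)\,\F^a .
\label{ghost}
\end{equation}
The functional $\F$ is linear, and $A^a$ and $w^a$ have equal masses. Applying it
to Eq.~(\ref{fix}) shows that $\F$ is $\Delta$ of the right side of
Eq.~(\ref{ghost}). Lemmas 1 and 2, with $N=6$, then give
$\|\F\|_X\le C\|\Phi\|_X\|\F\|_X$. Hence $\F=0$ for small $a$, and consequently
$\partial\cdot\N_{A^a}-M_a\N_{w^a}=0$.

It follows by partial integration that Eq.~(\ref{amp}) vanishes if $a_1$ is a
pure gauge packet, $(A,w)=(\partial\chi,-M_a\chi)$, and the other legs satisfy
$\F=0$. Physical packets and pure gauge packets all satisfy this condition. By
symmetry we may therefore subtract a pure gauge packet from each longitudinal
leg in turn, removing the term $p/M_a$ in Eq.~(\ref{res}). What remains is
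\begin{equation}
\mbox{(Goldstone packet)}+M\,b ,
\label{hat}
\end{equation}
where $Mb$ is the vector packet with polarization $\varepsilon_{\rm res}$. The
profile of $b$ is bounded uniformly in $M$. This is the decomposition of
Refs.~\cite{CG,GKN,CVW}. Dropping the terms $Mb$ one at a time, we find
\begin{equation}
\A'_n=M\sum\A(b,a_2,\dots,a_n).
\label{tele}
\end{equation}
The sum has at most $n$ terms, and all packets in it have uniformly bounded
profiles.

\subsection{Change of variables.}
Let $u=\Psi(\tilde u)=\tilde u+O(\tilde u^2)$ be an analytic change of the scalar
variables, without derivatives. Suppose that the new equations
$(\Box+m^2)\tilde u=\tilde\N(\tilde u)$ have the form of Lemma 3, and let
$\tilde\Phi$ solve the analogue of Eq.~(\ref{fix}). We claim that
Eq.~(\ref{amp}) can be computed with $\tilde\N(\tilde\Phi)$ in place of
$\N(\Phi)$.

For $u_1,u_2\in X$ with sources $f_1,f_2$, and any $m>0$,
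\[
(\Box+m^2)(u_1u_2)=2\,\partial u_1\cdot\partial u_2+(m^2-m_1^2-m_2^2)u_1u_2+u_1f_2+u_2f_1 .
\]
This lies in $Y$ by Lemma 2. The data of $u_1u_2$ at $t=0$ are controlled by the
Sobolev inequality. Thus the product is a bounded operation in $X$. Moreover its
energy tends to zero as $t\to\pm\infty$, since Eqs.~(\ref{in}) and (\ref{out})
give $\sup_{\bf x}|u_j|\to0$.

For small $a$, the difference $y=\Psi(\tilde\Phi)-\tilde\Phi$ is a convergent
series of such products. So $y\in X$, and its energy vanishes at both ends of
time. With $f=(\Box+m^2)y$, this means $y=\Delta_Rf=\Delta_Af$. Hence
$y=\Delta f$ by Eq.~(\ref{split}), and $\int\la a_1,f\ra=0$ by partial
integration. Now $\Psi(\tilde\Phi)$ solves the original field equations, with
source $\tilde\N(\tilde\Phi)+f$. It therefore solves Eq.~(\ref{fix}), and equals
$\Phi$ by uniqueness. This proves the claim.

\section{The case of $g\to0$, for any Higgs mass.}
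We now prove Theorem 1. Rescaling all fields by $v$ extracts a factor $v^{2-n}$
from the amplitude and replaces $(v,g,\lambda)$ by $(1,M,M_S^2)$. We may thus
assume $v=1$.

\subsection{A uniform bound on the amplitudes.}
In the variables $(w,\sigma)$, the scalar vertices grow with $M_S$. As is
customary for a heavy Higgs boson, we pass to polar variables $y=(\pi,h)$,
\[
\phi=\exp(\pi^aT_a/\mu_a)\,(e_0+h^ie_i),
\]
but keep the same gauge fixing function. To first order $y=(w,\sigma)$. The
Lagrangian becomes
\begin{align*}
{\cal L}={}&-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}
+\tfrac12{\cal G}_{\alpha\beta}(y)\,\partial y^\alpha\cdot\partial y^\beta
-M_S^2V(e_0+h^ie_i)\\
&+Mk_{a\alpha}(y)A^a\cdot\partial y^\alpha+\tfrac12M^2k_{ab}(y)A^a\cdot A^b
-\tfrac12\big(\partial\cdot A^a-M\mu_aw^a(y)\big)^2 ,
\end{align*}
where ${\cal G}$, $k$ and $w$ are fixed analytic functions. Solved for $\Box y$
and $\Box A$, the field equations have three kinds of nonlinear terms.

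The metric gives $c(y)\,\partial y^\alpha\cdot\partial y^\beta$, which is a good
product.

The potential gives $M_S^2{\cal G}^{\alpha i}\partial V/\partial h^i$. At $h=0$,
for any $\pi$, the $h$ directions are orthonormal and orthogonal to the gauge
orbit. So ${\cal G}^{\alpha i}-\delta^{\alpha i}$ vanishes at $h=0$, as does
$\partial V/\partial h^i$. After the mass term is removed, we are left with
terms $c(y)(M_Sh^i)(M_Sh^j)$, which are again good products.

Everything else contains $M$ explicitly. The scalar equation has terms
\[
Mc(y)\,\partial\cdot A,\quad Mc(y)A\cdot\partial y,\quad M^2c(y)AA,\quad M^2c(y)\,y,
\]
and the vector equation has terms
\[
MA\,\partial A,\quad M^2AAA,\quad Mc(y)\,\partial y,\quad M^2c(y)A .
\]
Their linear parts add up to the mass terms. Each remainder has the form
\begin{equation}
c(u)\,(Mu')\,Du'' .
\label{Mterm}
\end{equation}
Since $M_S\ge\sqrt\kappa\,M$, the ratio of $M$ to any mass is bounded. These are
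therefore good products with uniformly bounded coefficients.

Lemma 3 now applies with an $\epsilon$ independent of both $M$ and $M_S$. The
integral in Eq.~(\ref{amp}) is analytic and uniformly bounded on a polydisc
$|z_j|\le c/n$. Cauchy's inequality bounds the derivative by a constant times
$(n/c)^{n-1}$, hence by $n!\,C^n$. Using the legs of Eq.~(\ref{hat}), we obtain
the first inequality in Eq.~(\ref{t1}).

\subsection{The gain from a vector leg.}
When $a_1=b$ is a vector packet, only the source $\tilde\N_A$ of the gauge field
enters Eq.~(\ref{amp}). All its terms are of the type in Eq.~(\ref{Mterm}), so
$|\tilde\N_A|\lesssim M|\tilde\Phi||D\tilde\Phi|$. Also
$\|D\tilde\Phi(t)\|\lesssim1$.

For a long time, $b$ stays close to the light cone. In momentum space $r^2$ acts
as $-\nabla_{\bf p}^2$, which on $e^{\mp i\omega t}$ has the leading term
$t^2{\bf p}^2/\omega^2=t^2-t^2M_a^2/\omega^2$. Hence
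\[
\|(r^2-t^2)\,b\|\lesssim\la t\ra+M^2t^2 .
\]
Put $T=2/M^2$. For $2\le|t|\le T$ we get $\|qb\|\lesssim1$, and so
$\||q|^{1/2}b\|\lesssim1$. Equation (\ref{und}) then gives
$\|b\,\tilde\Phi\|\lesssim\la t\ra^{-1/2-\delta}$. This also holds for
$|t|\le2$, where $\tilde\Phi$ is bounded. For $|t|>T$ we use the weight
$\tau^\delta$ in $\|\tilde\N\|_Y\lesssim1$. Altogether,
\[
\Big|\int d^4x\,\la b,\tilde\N(\tilde\Phi)\ra\Big|
\lesssim M\,T^{1/2-\delta}+T^{-\delta}\lesssim M^{2\delta}.
\]
Cauchy's inequality now gives $|\A(b,a_2,\dots,a_n)|\le n!\,C^nM^{2\delta}$.
Insert this in Eq.~(\ref{tele}). Since $1+2\delta=2-\eta$, Theorem 1 follows.

\section{The case of $v\to0$.}
Here $g$ and $\lambda$ are fixed, and all masses are comparable to $M$. Polar
variables are of no use, because their vertices contain $1/v$. We work with
Eq.~(\ref{terms}) and accept logarithmic losses. Write $\lessapprox$ for an
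inequality which holds up to a factor $C\log^K(2/M)$, with $C$ and $K$
independent of $M$. By Eq.~(\ref{tele}), Theorem 2 follows if
$|\A(a_1,\dots,a_n)|\lessapprox1$ for arbitrary packets.

Every field in a tree diagram is a packet or $\Delta f$, and every source $f$ is
a product of such fields of the form in Eq.~(\ref{terms}). By the Leibniz rule,
$Zf$ is a sum of sources with the same number of vertices. Lemmas 1 and 2 give
the crude bound
\begin{equation}
\|f\|_Y\lesssim M^{-K_0},
\label{crude}
\end{equation}
with $K_0$ depending on the diagram.

A {\em kernel} will mean a Schwartz function $\psi$ on ${\mathbb R}^4$ whose
Fourier transform has compact support. Put $\psi_k(x)=k^4\psi(kx)$. We show by
induction on the number of vertices that, for every source and every kernel,
\begin{equation}
\|f\|_{1,2}\lessapprox1,\qquad
\|\psi_l*f\|_{1,2}\lessapprox l^{1/2}\quad(M\le l\le1).
\label{ind}
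\end{equation}
The first of these, inserted in Eq.~(\ref{amp}), is the required bound.

\subsection{Splitting a field by momentum.}
Let $u$ be a packet, or $\Delta f$ with $f$ covered by the induction hypothesis.
Choose a kernel $\varphi$ whose transform is 1 for $|\xi|\le1$ and 0 for
$|\xi|\ge2$, where $|\xi|$ is the Euclidean length of the four-momentum. Write
$u=\sum u_k$ over $k=M,2M,4M,\dots$, with
\[
u_M=\varphi_M*u,\qquad u_k=(\varphi_k-\varphi_{k/2})*u\quad(k>M).
\]
Let $\epsilon_k=\min(1,k^{-R})$, where $R$ can be taken as large as we like. We
claim that $F=k^{1/2}u_k$ and $F=k^{-1/2}Du_k$ both satisfy
\begin{equation}
\sum_{|J|\le2}\|\Omega^JF\|\lessapprox\epsilon_k,\qquad
|F|\lessapprox\frac{\epsilon_k}{|t|^{3/2}}\ \ (r\le|t|/2),\qquad
|F|\lessapprox\frac{\epsilon_kk^{1/2}}{\la t\ra}.
\label{dy}
\end{equation}

In either case $F$ is a finite combination, with bounded coefficients, of
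components of $Dy$, where $y=k^{-1/2}\psi_k*u$ for suitable kernels. For
$k^{1/2}u_k$ with $k>M$, this holds because a kernel whose transform vanishes
near zero is a divergence of such kernels. For $k=M$ we use the component $my$.

A rotation or boost obeys $Z(\psi_k*u)=(Z\psi)_k*u+\psi_k*Zu$. Hence Lemma 1 and
Eq.~(\ref{ind}) give $\E(Z^Jy)\lessapprox\epsilon_k$ for products of these
generators. For $k>1$, the factor $k^{-R}$ comes from writing the kernel as a
divergence repeatedly and moving the derivatives onto $u$. For a packet, $y$
vanishes unless $k$ is of order 1, and the bound is evident.

The first estimate in Eq.~(\ref{dy}) is now the energy inequality, and the
second is Eq.~(\ref{hyp}). The third follows from Eq.~(\ref{tr}) for
$r\ge|t|/2$, since a derivative of $F$ costs a factor $k$. It follows from the
second for $r\le|t|/2$ and $k|t|\ge1$. If $k|t|\le1$ or $|t|\le1$, it follows
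from Bernstein's inequality, $\|F\|_{L^p}\lesssim k^{3/2-3/p}\|F\|$ for $p\ge2$.

\subsection{The induction step.}
Let $f$ be a new source. Choose a Schwartz function $\zeta(t)$ with $\zeta(0)=1$
whose transform has compact support. Put $\zeta_T=\zeta(t/T)$, where $T$ is a
large power of $1/M$. Since $|1-\zeta_T|\lesssim(|t|/T)^\delta$,
Eq.~(\ref{crude}) lets us arrange that
\[
\|(1-\zeta_T)f\|_{1,2}\lesssim M^{1/2}.
\]
This part of $f$ obeys Eq.~(\ref{ind}). For the other part we will use
\begin{equation}
\int dt\,\frac{|\zeta_T|}{\la t\ra}\lessapprox1,\qquad\sum_k\epsilon_k\lessapprox1 ,
\label{logs}
\end{equation}
which are the sources of the logarithms. Convolution with $\psi_l$ sees only
spatial momenta below a fixed multiple of $l$. Let $\Pi_l$ project on those
momenta. By Bernstein's inequality and duality,
$\|\Pi_lF\|\lesssim l^{1/2}\|F\|_{L^{3/2}}$.

Suppose first that $f=uu'u''$. Equation (\ref{dy}) gives
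$|u|\lessapprox1/\la t\ra$. With Bernstein's inequality it also bounds $u'$ and
$u''$ in $L^3$ and $L^4$. So $f$ is $\lessapprox1/\la t\ra$ in both $L^{3/2}$
and $L^2$, and Eq.~(\ref{ind}) follows.

Suppose next that $f=uDu'=\sum f_{jk}$, with $f_{jk}=u_jDu'_k$. By
Eq.~(\ref{dy}),
\[
\|f_{jk}(t)\|\lessapprox\frac{\epsilon_j\epsilon_kk^{1/2}}{\la t\ra}.
\]
This proves the first bound in Eq.~(\ref{ind}). It also proves the second for
the terms with $k\le C_1l$, for any fixed $C_1$.

If $C_1$ is large and $k>C_1l$, momentum conservation makes
$\psi_l*(\zeta_Tf_{jk})$ vanish unless $1/16\le j/k\le16$. For such $j$ and $k$
it remains to show that
\begin{equation}
\|\Pi_lf_{jk}(t)\|\lessapprox\frac{\epsilon_k\,l^{1/2}}{\la t\ra}.
\label{hh}
\end{equation}
For $|t|\le1$, use
$\|f_{jk}\|_{L^{3/2}}\le\|u_j\|_{L^6}\|Du'_k\|\lessapprox\epsilon_k$. For
$|t|\ge1$, split space at $r=|t|/2$. In the inner part
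$|f_{jk}|\lessapprox\epsilon_k|t|^{-3}$, so its $L^{3/2}$ norm is
$\lessapprox\epsilon_k/|t|$. In the outer part, test against a function
$\chi=\Pi_l\chi$ with $\|\chi\|=1$. Equation (\ref{tr}) gives
$r\|\chi(r\,\cdot)\|_{L^2(S^2)}\lesssim l^{1/2}$, and then
\[
\int_{r\ge|t|/2}d^3x\,|\chi f_{jk}|
\lesssim\frac{l^{1/2}}{|t|}\sum_{|J|\le2}\|\Omega^Ju_j\|\,\|Du'_k\|
\lessapprox\frac{\epsilon_k\,l^{1/2}}{|t|}.
\]
This proves Eq.~(\ref{hh}). Summing over $k$ and integrating over time with
Eq.~(\ref{logs}) completes the induction, and the proof of Theorem 2.

\section{Summing up}
Both limits in Eq.~(\ref{two}) hold for wave packets, at any multiplicity, with
forward, collinear and resonant configurations left in. The known failure at
exceptional angles disappears on integration. For $g\to0$, one estimate covers
light, resonant and arbitrarily heavy Higgs bosons, and no diagram needs to
decouple. That estimate has the best power of $M_W$ up to $\eta$, and it
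controls the sum of all tree diagrams. For $v\to0$, the singular regions cost at
most logarithms.

The results have definite limits. They concern tree amplitudes of bosons, and we
have not treated loops, fermions or a strictly massless photon. We have not
tracked the dependence on $n$ in Theorem 2. Both theorems bound the absolute
error, so they do not determine the leading term of an amplitude which itself
vanishes in the limit.

\end{document}
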